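\documentclass[a4paper, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rpos}{\mathbb{R}_{>0}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\brk}[1]{\langle#1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Conical zeta values and mixed Tate periods]{On the conical zeta values for algebraic cones and the periods of mixed Tate motives}
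\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terasoma reduced the conical zeta values for rational cones to cyclotomic multiple zeta values, and Bekki expressed the partial zeta values of totally real fields by means of algebraic cones. We prove that, up to the factor $\log 2$ and powers of $2\pi i$, every period of a mixed Tate motive over a real number field $K$ is a rational linear combination of conical zeta values for $K$-rational cones. We also express the residues and the constant terms at $s=1$ of the partial zeta functions of totally real fields by such values, and we obtain the mixed Tate periods over arbitrary number fields from Shintani's series with algebraic linear forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conical zeta values}
Let $K\subset\R$ be a subfield. A \textit{$K$-rational cone} is a set $C=\sum_{j=1}^r\Rpos\alpha_j$ with $\alpha_1,\dots,\alpha_r\in K^n$. It is called \textit{algebraic} if $K$ can be taken algebraic over $\Q$. For $C\subset\Rpos^n$ and $\bm k=(k_1,\dots,k_n)\in\Z_{\geq1}^n$, the series
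\[
\zeta_C(\bm k):=\sum_{x\in C\cap\Z^n}\frac{1}{x_1^{k_1}\cdots x_n^{k_n}},
\]
if convergent, is called a \textit{conical zeta value} of weight $k_1+\dots+k_n$, cf.~\cite{gpz}. Two results on the nature of these numbers form our starting point.

\begin{thm}[Terasoma~\cite{terasoma}]\label{thm terasoma}
The conical zeta values for $\Q$-rational cones lie in the $\Q^{ab}$-span of the cyclotomic multiple zeta values.
\end{thm}

Let $F$ be a totally real field of degree $n$ and discriminant $d_F$, and let $F'\subset\R$ be its Galois closure. For a fractional ideal $\mfa$, put $\zeta_{F,+}(\mfa^{-1},s):=\sum_x N_{F/\Q}(x)^{-s}$, where $x$ runs over the totally positive elements of $\mfa$ modulo totally positive units.

\begin{thm}[Bekki~{\cite[Theorem 2.3]{bekki}}]\label{thm bekki}
For every integer $k\geq2$, the number $\sqrt{d_F}\,\zeta_{F,+}(\mfa^{-1},k)$ lies in the $\Q$-span of the conical zeta values of weight $nk$ for $F'$-rational cones.
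\end{thm}

The cones in Theorem \ref{thm bekki} are very special: they are stable under a group of units, and the proof depends on this. Bekki raises the problem of the arithmetic nature of the conical zeta values for algebraic cones \cite[Remark 2.5]{bekki}. In particular, one would like to know which numbers they span, and whether anything like Theorem \ref{thm terasoma} survives.

\subsection{Main results}
For a subfield $L\subset\C$ and $w\geq1$, let $\cP_w(L)$ be the $\Q$-span of the absolutely convergent iterated integrals
\begin{equation}\label{eqn iterated}
I(a_1,\dots,a_w):=\int_{0<t_1<\dots<t_w<1}\ \prod_{j=1}^w\frac{dt_j}{t_j-a_j}
\qquad(a_j\in L\setminus(0,1),\ a_1\neq0,\ a_w\neq1).
\end{equation}
Up to sign, these are the values of multiple polylogarithms at points of $L$. We put $\cP_0(L):=\Q$. Our main theorem shows that, when $L$ is real, all of them come from cones.

\begin{thm}[cf.~Theorem \ref{thm main} and Section \ref{sec motives}]\label{thm intro}
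Let $K\subset\R$ be a subfield.
\begin{enumerate}
\item For every $p\in\cP_w(K)$, there are finitely many $K$-rational cones $C_1,\dots,C_r\subset\Rpos^{w+2}$ such that
\[
\pi^2\log2\cdot p\in\sum_{j=1}^r\Q\,\zeta_{C_j}(1,\dots,1,2),
\]
all the series being convergent.
\item Suppose that $K$ is a number field, and let $p$ be a period of a mixed Tate motive over $K$. Then $p\log 2$ is a linear combination, with coefficients in $\Q[(2\pi i)^{\pm1}]$, of conical zeta values for $K$-rational cones.
\end{enumerate}
\end{thm}

Both sides in (1) have weight $w+3$, and the proof gives the cones and the coefficients explicitly.

\begin{ex}[cf.~Section \ref{sec example}]
For a positive algebraic number $\alpha$, the product $\pi^2\log2\log\alpha$ is a rational linear combination of values $\zeta_C(1,1,2)$ for $\Q(\alpha)$-rational cones. If $\alpha\leq1$, the same holds for $\pi^2\log2\,\Li_2(\alpha)$ with the index $(1,1,1,2)$.
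\end{ex}

This has the following consequence for the individual values.

\begin{cor}\label{cor intro}
Assume Grothendieck's period conjecture for mixed Tate motives over number fields. Then for every real number field $K\neq\Q$, there are infinitely many $K$-rational cones $C\subset\Rpos^3$ whose values $\zeta_C(1,1,2)$ are algebraically independent over the field generated by all cyclotomic multiple zeta values. In particular, Theorem \ref{thm terasoma} extends to no real number field other than $\Q$.
\end{cor}

A proof of this case of the period conjecture has been announced in \cite{goel}. We have not checked it, so we keep it as a hypothesis. It is used only in Corollary \ref{cor intro}.

Our method also reaches the pole $s=1$, which is excluded in Theorem \ref{thm bekki}. Let $\gamma$ be Euler's constant.

\begin{thm}[cf.~Section \ref{sec klf}]\label{thm klf}
Write $\zeta_{F,+}(\mfa^{-1},s)=\rho/(s-1)+\kappa+O(s-1)$. Then
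\[
\pi^2\log2\cdot\sqrt{d_F}\,\rho\qquad\text{and}\qquad\pi^2\log2\cdot\sqrt{d_F}\,(\kappa-n\gamma\rho)
\]
are $\Q$-linear combinations of conical zeta values for $F'$-rational cones, of weights $n+2$ and $n+3$ respectively. The same holds for the Dedekind zeta function $\zeta_F(s)$.
\end{thm}

For $\zeta_F(s)$, the ratio $\gamma_F=\kappa/\rho$ is the Euler--Kronecker constant. Thus $\gamma_F-n\gamma$ belongs to the field generated by the conical zeta values for algebraic cones.

Finally, number fields which are not real can be treated by placing the irrationality in the linear forms instead of the cone, as in Shintani's work \cite{shintani}. The factor $\log2$ is then unnecessary.

\begin{thm}[cf.~Section \ref{sec forms}]\label{thm forms}
Let $L\subset\C$ be a subfield, and let $\cS(L)$ be the $L$-span of the Shintani zeta values $\sum_{x\in\Z_{>0}^n}(\ell_1(x)\cdots\ell_r(x))^{-1}$ with linear forms $\ell_j$ over $L$ (Definition \ref{dfn shintani}). Then $\pi^2\cP_w(L)\subset\cS(L)$ for all $w$. If $L$ is a number field, every period of a mixed Tate motive over $L$ lies in $\sum_{j\in\Z}(2\pi i)^j\cS(L)$.
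\end{thm}

\begin{rmk}
These theorems give inclusions in one direction only. We do not evaluate individual conical zeta values, and we do not decide whether they are all periods. By Theorem \ref{thm klf}, this would force every $\gamma_F-n\gamma$ to be a quotient of periods. We also do not know whether the factor $\pi^2\log2$ can be removed. For statements in the direction from series to periods, for certain sums with algebraic linear forms, see Horozov \cite{horozov}; they are not used here.
\end{rmk}

The main theorem is proved in Section \ref{sec main}. The integral \eqref{eqn iterated} is, up to sign, the rate of logarithmic divergence of the series $\zeta_C(1,\dots,1)$ for a suitable cone $C$. We extract this rate by doubling the coordinates one at a time, which gives finitely many alternating sums. We then turn each alternating sum into convergent sums of positive terms, by pairing its terms at an odd distance $m$ and averaging over $m$ with the weight $m^{-2}$. No units are needed. Sections \ref{sec klf} and \ref{sec forms} contain the proofs of Theorems \ref{thm klf} and \ref{thm forms}, and Section \ref{sec example} contains examples.

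Several ingredients are known. The appearance of integrals as residues of multiple Dirichlet series is classical (see \cite{mahler}), and in dimension one our doubling is Euler's passage from $\zeta(s)$ to $(1-2^{1-s})\zeta(s)$. Riemann sums for \eqref{eqn iterated} are studied from a different point of view in \cite{hms}. The statements on motives rest on the theorem of Kupers, Rudenko and Sierra \cite{krs}. In Section \ref{sec klf} we use the unfolding of \cite{bekki} (cf.~also \cite{hurwitz}). For $n=2$, the resulting formula is a relative of Zagier's Kronecker limit formula \cite{zagier}.

\section{Main Theorem}\label{sec main}

\paragraph{Convention}
\begin{itemize}
\item $K$ is a subfield of $\R$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$.
\item We put $|x|:=\max_i|x_i|$, and $f(x):=1/(x_1\cdots x_n)$ for $x\in\Rpos^n$, in every dimension $n$.
\item $X\ll Y$ means $X\leq cY$ with a constant $c$ depending only on the cones and linear forms under consideration. We write $X\asymp Y$ if $X\ll Y\ll X$.
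\item An \textit{open cone} is a cone which is contained in $\Rpos^n$ and is open in $\R^n$.
\end{itemize}

\subsection{Cones and logarithmic volumes}

\begin{dfn}
\begin{enumerate}
\item A subset of $\Rpos^n$ is \textit{$K$-conical} if it is defined by a finite Boolean combination of inequalities $\lambda(x)>0$, where the $\lambda$ are linear forms over $K$.
\item For $w\geq2$, let $\cZ_w(K)$ be the $\Q$-span of the convergent values $\zeta_C(1,\dots,1,2)$, where $C\subset\Rpos^{w-1}$ runs over the $K$-rational cones.
\item The \textit{logarithmic volume} of an open cone $C\subset\Rpos^n$ is
\[
\vol(C):=\int_{C\cap\{x_1=1\}}\frac{dx_2\cdots dx_n}{x_2\cdots x_n}\in(0,\infty].
\]
We put $\vol(\Rpos):=1$ and $\vol(\emptyset):=0$.
\end{enumerate}
\end{dfn}

Let $h\colon C\to\Rpos$ be continuous and homogeneous of degree one, and let $\theta\geq0$ be measurable. Integration along the rays gives
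\begin{equation}\label{eqn polar}
\int_C\theta(h(x))f(x)\,dx=\vol(C)\int_0^\infty\theta(t)\frac{dt}{t}.
\end{equation}
The measure $f(x)dx$ is invariant under positive diagonal matrices, and hence so is $\vol$.

\begin{lem}\label{lem parity}
Let $E\subset\Rpos^n$ be $K$-conical, let $1\leq j\leq n$, and suppose that $\sum_{x\in E\cap\Z^n}f(x)/x_j$ converges. Then every subsum obtained by prescribing the parities of some of the coordinates belongs to $\cZ_{n+1}(K)$.
\end{lem}

\begin{proof}
By inclusion and exclusion, we may assume that the condition only requires certain coordinates to be even. Dividing these coordinates by $2$, we obtain a rational multiple of a convergent sum of the same form, without parity condition, over another $K$-conical set. A $K$-conical set is a finite disjoint union of cells of a hyperplane arrangement defined over $K$, and each cell is a $K$-rational cone. It remains to permute the coordinates.
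\end{proof}

\subsection{Statement of the main theorem}

\begin{thm}\label{thm main}
Let $C\subset\Rpos^n$ be a $K$-rational open cone with $\vol(C)<\infty$. Then
\[
\pi^2\log2\cdot\vol(C)\in\cZ_{n+2}(K).
\]
In particular, $\pi^2\log2\cdot\cP_w(K)\subset\cZ_{w+3}(K)$ for all $w\geq0$.
\end{thm}

\begin{rmk}
The closure of $C$ is allowed to meet the coordinate hyperplanes outside the origin. This happens for the integral \eqref{eqn iterated} as soon as some $a_j$ is $0$ or $1$, and so already for the dilogarithm.
\end{rmk}

The proof is given in Section \ref{sec proof}, after two propositions on alternating sums.

\subsection{Alternating sums}

Let $E\subset\Rpos^n$ be a subset. Let $g\colon\Z^n\to\R$ be equal to $f$ on $E\cap\Z^n$ and to $0$ elsewhere. For $1\leq i\leq n$ and $m\in\Z_{\geq1}$, put
\[
V_i(E,m):=\sum_{x\in\Z^n}|g(x+me_i)-g(x)|.
\]
If $V_i(E,1)<\infty$, we define
\[
A_i(E):=\sum_{\Lambda\in\Z^n/\Z e_i}\ \sum_{x\in\Lambda}(-1)^{x_i-1}g(x),
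\]
where the sum over a line $\Lambda$ is taken in the order of increasing $x_i$.

To see that this makes sense, let $V(\Lambda)$ be the contribution of $\Lambda$ to $V_i(E,1)$. On $\Lambda$, the function $g$ vanishes for $x_i\leq0$ and tends to $0$ at infinity, and its values are at most $V(\Lambda)$. By pairing consecutive terms, we find that the inner series converges and that
\begin{equation}\label{eqn partial}
\Bigl|\sum_{x\in\Lambda,\ x_i\leq T}(-1)^{x_i-1}g(x)\Bigr|\leq2V(\Lambda)\qquad\text{for all }T.
\end{equation}
Hence the outer series converges absolutely. We say that $E$ is \textit{$i$-admissible} if $V_i(E,m)\ll\sqrt m$ for all $m\geq1$.

\begin{prop}\label{prop average}
If $E\subset\Rpos^n$ is $K$-conical and $i$-admissible, then $\pi^2A_i(E)\in\cZ_{n+2}(K)$.
\end{prop}

\begin{proof}
Let $m\geq1$ be odd. The translation by $me_i$ changes the parity of $x_i$, and $g$ tends to $0$ along every line. Therefore
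\[
A_i(E)=\sum_{x\in\Z^n,\ x_i\text{ even}}\bigl(g(x+me_i)-g(x)\bigr).
\]
Since $\sum_{m\text{ odd}}m^{-2}=\pi^2/8$, we get
\begin{equation}\label{eqn average}
\frac{\pi^2}{8}A_i(E)=\sum_{m\text{ odd}}\ \sum_{x_i\text{ even}}\frac{g(x+me_i)-g(x)}{m^2}.
\end{equation}
By admissibility, this series converges absolutely, even when the parity conditions are dropped. Put $y:=x+me_i$. The nonzero terms are of three kinds.
\begin{enumerate}
\item[(a)] If $x\notin E$ and $y\in E$, the term is $f(y)/m^2$. We take $(y,m)$ as coordinates.
\item[(b)] If $x\in E$ and $y\notin E$, the term is $-f(x)/m^2$. We take $(x,m)$ as coordinates.
\item[(c)] If $x,y\in E$, then, since $y_i=x_i+m$, the term is
\[
-\frac{1}{mx_iy_i}\prod_{j\neq i}\frac1{x_j}
=-\Bigl(\frac1{x_iy_i^2}+\frac1{my_i^2}\Bigr)\prod_{j\neq i}\frac1{x_j}.
\]
The two summands have the same sign, so they can be summed separately. We take $((x_j)_{j\neq i},x_i,y_i)$ as coordinates for the first, and $((x_j)_{j\neq i},m,y_i)$ for the second.
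\end{enumerate}
All four changes of coordinates are unimodular. In each case the range of summation is a $K$-conical subset of $\Rpos^{n+1}$, and the conditions in \eqref{eqn average} prescribe the parities of two coordinates. We conclude by Lemma \ref{lem parity}.
\end{proof}

For $1\leq i\leq n+1$, let $D_i$ be the diagonal matrix which doubles the first $i-1$ coordinates and fixes the others. For a bounded set $B\subset\Rpos^n$, put $S(B):=\sum_{x\in B\cap\Z^n}f(x)$. An alternating sum is the full sum minus twice its even part, so that
\[
A_i(D_i^{-1}B)=S(D_i^{-1}B)-S(D_{i+1}^{-1}B).
\]
As $D_1=1$ and $D_{n+1}=2$, it follows that
\begin{equation}\label{eqn telescope}
\sum_{i=1}^nA_i(D_i^{-1}B)=S(B)-S(\tfrac12B).
\end{equation}

For an open cone $C$ and $x\in C$, let $\delta(x)$ be the distance from $x$ to $\R^n\setminus C$ with respect to $|\cdot|$. It is homogeneous of degree one, and $\delta(x)\leq x_i$ for all $i$.

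\begin{prop}\label{prop double}
Let $C\subset\Rpos^n$ be an open cone with $\vol(C)<\infty$. Then $D_i^{-1}C$ is $i$-admissible for $1\leq i\leq n$, and
\begin{equation}\label{eqn double}
\log2\cdot\vol(C)=\sum_{i=1}^nA_i(D_i^{-1}C).
\end{equation}
\end{prop}

\begin{proof}
Choose $u\in\Z^n$ with $u+[-1,2]^n\subset C$. For $x\in C\cap\Z^n$, put $Q_x:=x+u+[0,1)^n$. These cubes are disjoint. Since $C+C\subset C$ and all $x_j\geq1$, every $y\in Q_x$ satisfies
\begin{equation}\label{eqn cubes}
y\in C,\qquad1\leq\delta(y)\ll1+\delta(x),\qquad f(x)\ll f(y).
\end{equation}
Together with \eqref{eqn polar}, this gives
\begin{equation}\label{eqn converge}
\sum_{x\in C\cap\Z^n}\frac{f(x)}{\sqrt{1+\delta(x)}}\ll\int_{y\in C,\ \delta(y)\geq1}\frac{f(y)}{\sqrt{\delta(y)}}\,dy=2\vol(C)<\infty.
\end{equation}

We first show that $C$ is $i$-admissible for every $i$. Suppose that at least one of the lattice points $x$ and $x+me_i$ lies in $C$. Let $z:=x$ if $x\in C$, and $z:=x+me_i$ otherwise. If only one of the points lies in $C$, then $\delta(z)\leq m$. If both do, then $g(x)-g(x+me_i)=f(x)m/(x_i+m)$. In either case,
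\[
|g(x+me_i)-g(x)|\leq f(z)\min\Bigl(1,\frac m{\delta(z)}\Bigr)\leq f(z)\sqrt{\frac{2m}{1+\delta(z)}}.
\]
Each $z$ occurs at most twice, so $V_i(C,m)\ll\sqrt m$ by \eqref{eqn converge}. The same argument applies to $D_i^{-1}C$, which has the same logarithmic volume.

Now take $B=\{x\in C\mid|x|\leq T\}$ in \eqref{eqn telescope}, and let $T\to\infty$. By \eqref{eqn partial} and dominated convergence, the left hand side tends to $\sum_iA_i(D_i^{-1}C)$. To treat the right hand side, define a function $G_T$ on $\R^n$ by
\[
G_T(y):=T^nf(x)\qquad\text{if }Ty\in Q_x,\quad x\in C\cap\Z^n,\quad T/2<|x|\leq T,
\]
and $G_T(y):=0$ if there is no such $x$. Its integral is $S(B)-S(\frac12B)$. For large $T$, it is supported in $\{y\in C\mid\frac12\leq|y|\leq2\}$, where $G_T\ll f$ by \eqref{eqn cubes}, and $f$ is integrable on this set by \eqref{eqn polar}. Moreover, $G_T$ converges almost everywhere to $f$ times the characteristic function of $\{y\in C\mid\frac12<|y|<1\}$. By dominated convergence and \eqref{eqn polar}, its integral tends to $\log2\cdot\vol(C)$.
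\end{proof}

\subsection{Proof of the main theorem}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The cones $D_i^{-1}C$ are $K$-conical, so the first assertion follows from Propositions \ref{prop double} and \ref{prop average}. For $n=1$, this is also the case $w=0$ of the second assertion.

Let $a_1,\dots,a_w\in K$ be as in \eqref{eqn iterated}. Put $\epsilon_j:=1$ if $a_j\leq0$, and $\epsilon_j:=-1$ if $a_j\geq1$. Consider the $K$-rational simplicial cone
\[
C:=\{x\in\R^{w+1}\mid0<a_1x_1+\epsilon_1x_2<\dots<a_wx_1+\epsilon_wx_{w+1}<x_1\}.
\]
The functions $t_j:=a_j+\epsilon_jx_{j+1}$ identify $C\cap\{x_1=1\}$ with the simplex $0<t_1<\dots<t_w<1$, and there $x_{j+1}=\epsilon_j(t_j-a_j)>0$. Hence $C\subset\Rpos^{w+1}$, and
\[
\vol(C)=\epsilon_1\cdots\epsilon_w\,I(a_1,\dots,a_w)<\infty.
\]
The second assertion now follows from the first.
\end{proof}

\subsection{Periods of mixed Tate motives}\label{sec motives}

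Let $L\subset\C$ be a number field. By the periods of a mixed Tate motive over $L$, we mean the matrix entries of the comparison between its Betti realization and the canonical $\Q$-structure of its de Rham realization, cf.~\cite{dg}. The next statement is a reformulation of the theorem of Kupers, Rudenko and Sierra.

\begin{prop}\label{prop krs}
Every period of a mixed Tate motive over $L$ lies in $\sum_{j\in\Z}\sum_{w\geq0}(2\pi i)^j\cP_w(L)$.
\end{prop}

\begin{proof}
By \cite[Corollary B]{krs}, the Hopf algebra of framed mixed Tate motives over $L$ is spanned by the motivic multiple polylogarithms with arguments in $L$. This Hopf algebra is the quotient of the graded ring of effective motivic periods by the motivic $2\pi i$. By induction on the weight, every period is therefore a polynomial over $\Q[(2\pi i)^{\pm1}]$ in regularized iterated integrals of forms $dt/(t-a)$, $a\in L$, along paths between $L$-rational tangential base points.

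The space in the statement is a ring, by the shuffle product. So it suffices to treat one such integral, for which we use the standard rules in \cite{goncharov}. Let $\Sigma\subset L$ be a finite set with at least two elements which contains its poles and endpoints. Up to homotopy, the path is composed of segments between points of $\Sigma$ with no point of $\Sigma$ in their interiors, and of local paths between $L$-rational tangent vectors at a point of $\Sigma$. By the formula for the composition of paths, we may treat these separately.

After an affine change of variable, a segment gives shuffle regularized integrals on $[0,1]$, which are $\Q$-linear combinations of the integrals \eqref{eqn iterated}. A local path gives rational multiples of powers of a logarithm of an element of $L^\times$. Such a logarithm lies in $\cP_1(L)+\Z\pi i$, because $I(a)=\log(1-1/a)$.
\end{proof}

Theorem \ref{thm intro} follows from Theorem \ref{thm main} and Proposition \ref{prop krs}.

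\begin{proof}[Proof of Corollary \ref{cor intro}]
We use the period conjecture in the following form: the transcendence degree of the field of periods of a mixed Tate motive over a number field equals the dimension of its motivic Galois group.

Let $\Omega$ be the field generated by the cyclotomic multiple zeta values. It contains $\pi^2$ and $\log2$. By Theorem \ref{thm main}, the field generated over $\Omega$ by the values $\zeta_C(1,1,2)$ for $K$-rational cones contains $\log\alpha$ for all positive $\alpha\in K$. It is thus enough to find, for every $r$, elements $\alpha_1,\dots,\alpha_r$ whose logarithms are algebraically independent over $\Omega$.

Take distinct primes $p_1,\dots,p_r$ which split completely in $K$. Let $\alpha_j>0$ generate a positive power of one prime ideal above $p_j$. Let $U\subset\overline\Q^\times\otimes\Q$ be the span of the numbers $1-\xi$, where $\xi\neq1$ is a root of unity. Each $1-\xi$ has the same valuation at all the places above a given rational prime. Since $K\neq\Q$, the $\alpha_j$ are therefore linearly independent modulo $U$.

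Any finite set of cyclotomic multiple zeta values consists of periods of a mixed Tate motive $M$ over some $K(\mu_N)$, built from the motivic fundamental groupoid of $\mathbb G_m\setminus\mu_N$. We may assume that $\Q(1)$ is a summand of $M$. All extensions of $\Q(0)$ by $\Q(1)$ in the Tannakian category generated by $M$ have their classes in $U$, see \cite[Sections 1 and 5]{dg}. Consequently, adding the Kummer motives of $\alpha_1,\dots,\alpha_r$ to $M$ increases the dimension of the motivic Galois group by $r$. By the period conjecture, the $\log\alpha_j$ are algebraically independent over the field of periods of $M$. As the finite set was arbitrary, they are algebraically independent over $\Omega$.
\end{proof}

\section{The partial zeta functions at $s=1$}\label{sec klf}

For $F=\Q$, Theorem \ref{thm klf} reduces to the case $n=1$ of Theorem \ref{thm main}. So we assume $n\geq2$.

\subsection{The Euler constant of a cone}

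In this subsection, $C$ is a $K$-rational open cone whose closure is contained in $\Rpos^n\cup\{0\}$, and $v:=\vol(C)$. On $C$ we have $x_j\asymp x_1$ for all $j$. For $t\in\Z_{\geq1}$, let $C(t)$ be the set of lattice points of $C$ with $x_1=t$. They lie in the $t$-th dilate of a bounded polytope of dimension $n-1$. Hence
\begin{gather}
\#\{x\in C(t)\mid\delta(x)\leq r\}\ll(1+r)t^{n-2}\qquad(r\geq0),\label{eqn count}\\
a(t):=\sum_{x\in C(t)}f(x)=\frac vt+O(t^{-2}).\notag
\end{gather}
We define the \textit{Euler constant} of $C$ by
\[
c(C):=\sum_{t=1}^\infty\Bigl(a(t)-\frac vt\Bigr).
\]

\begin{prop}\label{prop euler}
We have $\pi^2\log2\cdot c(C)\in\cZ_{n+3}(K)$.
\end{prop}

\begin{proof}
Consider the following $K$-conical subsets of $\Rpos^n\times\Rpos$:
\[
E_0:=\{(x,y)\mid x\in C,\ y\geq2x_1\},\qquad
E_i:=\{(x,y)\mid D_ix\in C,\ y<(D_ix)_1\}\quad(1\leq i\leq n).
\]
We claim that $E_0$ is $(n+1)$-admissible and that $E_i$ is $i$-admissible. These sets are convex, and $f$ decreases along every coordinate line. So the contribution of a line to the sum $V(\,\cdot\,,m)$ is twice the sum of the first $m$ nonzero values of $g$ on it, or of all of them if there are fewer.

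For $E_0$, this contribution is
\[
2f(x)\sum_{j=0}^{m-1}\frac1{2x_1+j}\leq4f(x)\sqrt{m/x_1},
\]
and $\sum_ta(t)t^{-1/2}$ converges. For $E_i$, consider the lines whose first lattice point $(x,y)$ in $E_i$ satisfies $T\leq|x|<2T$, where $T$ is a power of $2$. For these lines $y\ll T$, and for each $y$ there are $O(T^{n-1})$ of them. Each contains $O(T)$ lattice points of $E_i$, and so contributes $O(T^{-n}y^{-1}\min(m,T))$. As $\min(m,T)\leq\sqrt{mT}$, the total is $\ll\sqrt m\sum_TT^{-1/2}\log(2T)\ll\sqrt m$. This proves the claim.

Since $\sum_{y<2t}(-1)^{y-1}/y=\sum_{t\leq y<2t}1/y$, we have
\[
A_{n+1}(E_0)=\sum_{t=1}^\infty a(t)\Bigl(\log2-\sum_{y:\ t\leq y<2t}\frac1y\Bigr).
\]
Next, fix $y$ and put $B=\{x\in C\mid x_1\leq y\}$. The fibre of $E_i$ over $y$ is $D_i^{-1}(C\setminus B)$. Subtracting \eqref{eqn telescope} from \eqref{eqn double} and summing over $y$, we get
\[
\sum_{i=1}^nA_i(E_i)=\sum_{y=1}^\infty\frac1y\Bigl(v\log2-\sum_{t:\ t\leq y<2t}a(t)\Bigr).
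\]
Truncate the two outer series at $t\leq T$ and $y\leq T$. Their difference becomes
\[
\log2\sum_{t\leq T}\Bigl(a(t)-\frac vt\Bigr)-\sum_{t\leq T<y<2t}\frac{a(t)}y.
\]
The last sum tends to $v\int_{1/2}^1\log(2t)\,dt/t=v(\log2)^2/2$. Therefore
\[
\log2\cdot c(C)=A_{n+1}(E_0)-\sum_{i=1}^nA_i(E_i)+\frac12v(\log2)^2.
\]
Here $v\log2$ is the logarithmic volume of the open cone $\{(x,y)\mid x\in C,\ x_1<y<2x_1\}$. We conclude by Proposition \ref{prop average} and Theorem \ref{thm main}, both in dimension $n+1$.
\end{proof}

\begin{lem}\label{lem laurent}
Let $N=\lambda_1\cdots\lambda_n$ be a product of linear forms over $K$ which are positive on $C$, and suppose that $N\gg1$ on $C\cap\Z^n$. Put
\[
J(C,N):=\int_{C\cap\{x_1=1\}}\log N(x)\,\frac{dx_2\cdots dx_n}{x_2\cdots x_n}.
\]
Then $\pi^2\log2\cdot J(C,N)\in\cZ_{n+3}(K)$, and as $s\to+0$,
\[
\sum_{x\in C\cap\Z^n}\frac{f(x)}{N(x)^s}=\frac v{ns}+\gamma v+c(C)-\frac1nJ(C,N)+o(1).
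\]
\end{lem}

\begin{proof}
Each $\log\lambda_j$ is integrable on the bounded polytope $C\cap\{x_1=1\}$, and
\[
J(C,N)=\sum_{j=1}^n\Bigl(\vol\{x\in C,\ x_1<y<\lambda_j(x)\}-\vol\{x\in C,\ \lambda_j(x)<y<x_1\}\Bigr).
\]
So the first assertion follows from Theorem \ref{thm main}.

Put $h(x):=N(x)/x_1^n$. The series in the statement equals
\begin{equation}\label{eqn split}
\sum_{t=1}^\infty\frac{a(t)}{t^{ns}}+s\sum_{t=1}^\infty\frac{b(s,t)}{t^{1+ns}},
\qquad b(s,t):=t\sum_{x\in C(t)}f(x)\frac{h(x)^{-s}-1}{s}.
\end{equation}
The first term is $v\zeta(1+ns)+c(C)+o(1)$.

For the second term, note that $\lambda_j(x)\gg\delta(x)$ on $C$. With the assumption on $N$, this gives $((1+\delta(x))/t)^n\ll h(x)\ll1$ for $x\in C(t)$. Hence, for $0<s\leq1/(4n)$,
\[
\Bigl|\frac{h(x)^{-s}-1}s\Bigr|\ll h(x)^{-1/(2n)}\ll\sqrt{\frac t{1+\delta(x)}}.
\]
By \eqref{eqn count}, the points with $\delta(x)\leq\eta t$ thus contribute $O(\sqrt{\eta+1/t})$ to $b(s,t)$, for any $\eta>0$. Taking $\eta=1$, we see that $b(s,t)$ is bounded. On the region $\delta(x)>\eta t$, the function $(h^{-s}-1)/s$ tends uniformly to $-\log h$, and the sum is a Riemann sum. As $\eta$ is arbitrary, $b(s,t)\to-J(C,N)$ when $(s,t)\to(0,\infty)$. Since $s\zeta(1+ns)\to1/n$, the second term of \eqref{eqn split} tends to $-J(C,N)/n$.
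\end{proof}

\subsection{Proof of Theorem \ref{thm klf}}

Choose a $\Z$-basis $w_1,\dots,w_n$ of $\mfa$. Let $w^{(1)},\dots,w^{(n)}\in\R^n$ be the images of the vector $(w_1,\dots,w_n)$ under the real embeddings of $F$, and put
\[
N_w(x):=\prod_{j=1}^n\brk{x,w^{(j)}},\qquad
\Delta:=|\det(w^{(1)},\dots,w^{(n)})|=\sqrt{d_F}\,N\mfa.
\]
Let $T_w$ be the set of $x\in\R^n$ with $\brk{x,w^{(j)}}>0$ for all $j$, and let $T_w^\vee:=\sum_j\Rpos w^{(j)}$. The basis identifies $T_w\cap\Z^n$ with the totally positive part of $\mfa$, and the totally positive units with a group $\Gamma\subset SL_n(\Z)$.

We use Shintani's cone decomposition in the form \cite[Proposition 2.13]{bekki}. It provides a finite set $\Phi\subset GL_n(\Z)$ of matrices with columns in $T_w^\vee$, such that the cones $\tp u\,M\,\Rpos^n$ $(u\in\Gamma,\ M\in\Phi)$ are disjoint and cover $T_w^\vee$ up to a set of measure zero. For $x\in T_w$, integration of $e^{-\brk{x,y}}$ over $y\in T_w^\vee$ gives
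\[
\frac\Delta{N_w(x)}=\sum_{u\in\Gamma}\sum_{M\in\Phi}f(\tp M\,ux).
\]
Put $C_M:=\tp M\,T_w$ and $N_M(x):=N_w(\tp M^{-1}x)$. Multiply the last identity by $N_w(x)^{-s}$, where $s>0$, and sum over $\Gamma\backslash(T_w\cap\Z^n)$. We obtain
\[
\Delta\,\zeta_{F,+}(\mfa^{-1},1+s)=\sum_{M\in\Phi}\ \sum_{x\in C_M\cap\Z^n}\frac{f(x)}{N_M(x)^s}.
\]
The cone $C_M$ is $F'$-rational. Its closure lies in $\Rpos^n\cup\{0\}$, because the columns of $M$ lie in $T_w^\vee$. Moreover, $N_M\geq N\mfa$ on $C_M\cap\Z^n$. So Lemma \ref{lem laurent} applies, and yields
\begin{equation}\label{eqn klf}
\Delta\rho=\frac1n\sum_{M\in\Phi}\vol(C_M),\qquad
\Delta(\kappa-n\gamma\rho)=\sum_{M\in\Phi}\Bigl(c(C_M)-\frac1nJ(C_M,N_M)\Bigr).
\end{equation}
The assertion for $\zeta_{F,+}(\mfa^{-1},s)$ follows from Theorem \ref{thm main}, Proposition \ref{prop euler} and Lemma \ref{lem laurent}.

Finally, $\zeta_F(s)=\sum_\mfa(N\mfa)^s\zeta_{F,+}(\mfa^{-1},s)$, where $\mfa$ runs over integral representatives of the narrow ideal classes. The factors $(N\mfa)^s$ add to $\sqrt{d_F}\,\kappa$ rational multiples of
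\[
\vol(C_M)\log N\mfa=\vol\{(x,y)\mid x\in C_M,\ x_1<y<(N\mfa)x_1\},
\]
and these are covered by Theorem \ref{thm main}. \qed

\section{Algebraic linear forms}\label{sec forms}

\begin{dfn}\label{dfn shintani}
A nonzero linear form $\ell(x)=\sum_ic_ix_i$ over $L\subset\C$ is \textit{definite} if its nonzero coefficients lie in an open half-plane whose boundary passes through $0$. A \textit{Shintani zeta value} over $L$ is the sum of an absolutely convergent series
\[
\sum_{x\in\Z_{>0}^n}\frac1{\ell_1(x)\cdots\ell_r(x)}
\]
with definite linear forms $\ell_1,\dots,\ell_r$ over $L$.
\end{dfn}

A definite form satisfies
\begin{equation}\label{eqn definite}
|\ell(x)|\asymp\sum_{i:\ c_i\neq0}x_i\qquad(x\in\Rpos^n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm forms}]
By Proposition \ref{prop krs}, it suffices to prove the first assertion. The case $w=0$ is Euler's evaluation of $\zeta(2)$. So let $X=I(a_1,\dots,a_w)$ be as in \eqref{eqn iterated}, and put $n:=w+1$,
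\[
\ell_n:=x_1+\dots+x_n,\qquad\ell_j:=x_1+\dots+x_j-a_j\ell_n\quad(1\leq j\leq w),\qquad\varphi:=\frac1{\ell_1\cdots\ell_n}.
\]
The coefficients of $\ell_j$ are $1-a_j$ and $-a_j$, so $\ell_j$ is definite because $a_j\notin(0,1)$. The integral of $\varphi\,dx_1\cdots dx_w$ over $\Rpos^n\cap\{\ell_n=1\}$ is $X$. As $\varphi$ is homogeneous of degree $-n$, radial projection gives
\begin{equation}\label{eqn faces}
X=\sum_{i=1}^n\int_{x_i=1,\ 0<x_j<1\ (j\neq i)}\varphi(x)\prod_{j\neq i}dx_j,
\end{equation}
with absolutely convergent integrals. By \eqref{eqn definite}, we have $|\varphi(y)|\asymp|\varphi(x)|$ for $x\in\Z_{>0}^n$ and $y\in x+[0,1)^n$. Integrating along the rays, we get
\begin{equation}\label{eqn converge2}
\sum_{x\in\Z_{>0}^n}\frac{|\varphi(x)|}{\sqrt{x_i}}\ll\int_{\min_jy_j\geq1}\frac{|\varphi(y)|}{\sqrt{\min_jy_j}}\,dy<\infty.
\end{equation}

For $x\in\Z_{>0}^n$ and $m\geq1$, put
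\[
R_i(x,m):=(x_i+m)\varphi(x+me_i)-x_i\varphi(x)-m\frac{\partial(x_i\varphi)}{\partial x_i}(x).
\]
To rewrite this, fix $i$, let $c_j$ be the coefficient of $x_i$ in $\ell_j$, and set
\[
\varphi_k:=\prod_{j\leq k}\frac1{\ell_j+c_jm}\prod_{j>k}\frac1{\ell_j},\qquad\psi_k:=\frac{c_k\varphi_k}{\ell_k}.
\]
Then $\varphi_0=\varphi(x)$, $\varphi_n=\varphi(x+me_i)$ and $\varphi_k-\varphi_{k-1}=-m\psi_k$. Also $\partial\varphi/\partial x_i=-\varphi\sum_jc_j/\ell_j$. It follows that
\begin{equation}\label{eqn remainder}
R_i=m(\varphi_n-\varphi_0)-mx_i\sum_{j=1}^n\frac{c_j}{\ell_j}(\varphi_j-\varphi_0)
=m^2\sum_{k=1}^n\psi_k\Bigl(-1+\sum_{j=k}^n\frac{c_jx_i}{\ell_j}\Bigr).
\end{equation}
By \eqref{eqn definite}, we have $|\psi_k|\ll|\varphi(x)|/(x_i+m)$ and $|c_jx_i/\ell_j|\ll1$. Moreover,
\[
\sum_{m\geq1}\frac1{m(x_i+m)}\ll\frac1{\sqrt{x_i}},\qquad\sum_{m\geq x_i}\frac{x_i}{m^3}\ll\frac1{x_i}.
\]
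Hence, by \eqref{eqn converge2}, each term of the last expression in \eqref{eqn remainder}, divided by $m^3$, is absolutely summable over $(x,m)$. The same is true of $x_i\varphi(x)/m^3$ over the range $m\geq x_i$.

By Euler's identity, $\sum_i\partial(x_i\varphi)/\partial x_i=0$. For fixed $m$, the sum of $\sum_iR_i$ over a box therefore telescopes:
\[
\sum_{x\in\{1,\dots,T\}^n}\ \sum_{i=1}^nR_i(x,m)=\sum_{i=1}^n\Bigl(\sum_{T<x_i\leq T+m}x_i\varphi(x)-\sum_{1\leq x_i\leq m}x_i\varphi(x)\Bigr),
\]
where on the right the other coordinates run over $\{1,\dots,T\}$. Each of the $m$ layers $x_i=T+1,\dots,T+m$ gives a Riemann sum for the $i$-th integral in \eqref{eqn faces}. It converges to this integral by dominated convergence, since \eqref{eqn definite} shows that $|\varphi(x)|\ll|\varphi(y)|$ whenever $0<y_j\leq x_j$ for all $j$. Thus the outer layers contribute $mX$ in the limit $T\to\infty$. Dividing by $m^3$ and summing over $m$, we find
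\[
\zeta(2)X=\sum_{i=1}^n\Bigl(\sum_{x,m}\frac{R_i(x,m)}{m^3}+\sum_{x,\ m\geq x_i}\frac{x_i\varphi(x)}{m^3}\Bigr).
\]
Insert \eqref{eqn remainder}. All the denominators are products of definite forms in $(x,m)$. The condition $m\geq x_i$ is removed by writing $m=x_i$ or $m=x_i+m'$ with $m'\geq1$. A numerator $x_i$ is removed by means of
\[
x_i=1+\#\{(y,z)\in\Z_{>0}^2\mid y+z=x_i\}.
\]
These substitutions preserve definiteness and absolute convergence. Hence $\zeta(2)X\in\cS(L)$.
\end{proof}

\section{Examples}\label{sec example}

\subsection{The case of the logarithm}

For $0<\beta<\beta'$, put
\[
A(\beta,\beta'):=\sum_{u=1}^\infty\frac1u\sum_{\beta u<x<\beta'u}\frac{(-1)^{x-1}}x.
\]
Let $\alpha>1$. The cone $\{0<x_1<x_2<\alpha x_1\}$ has logarithmic volume $\log\alpha$, and \eqref{eqn double} reads
\[
\log2\,\log\alpha=A(\alpha^{-1},1)+A(2,2\alpha).
\]
The proof of Proposition \ref{prop average} gives
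\begin{align*}
\frac{\pi^2}8A(\beta,\beta')={}&\sum_{y-m\leq\beta u<y<\beta'u}\frac1{uym^2}-\sum_{\beta u<x<\beta'u\leq x+m}\frac1{uxm^2}\\
&-\sum_{\beta u<x<y<\beta'u}\frac1{uxy^2}-\sum_{\beta u+m<y<\beta'u}\frac1{umy^2},
\end{align*}
where all variables are positive integers, $x$ is even, and $y$ and $m$ are odd. Removing the parity conditions as in Lemma \ref{lem parity}, we obtain $\pi^2\log2\log\alpha$ in terms of values $\zeta_C(1,1,2)$ for $\Q(\alpha)$-rational cones.

\subsection{The case of the classical polylogarithms}

For $k\geq2$ and $0<\alpha\leq1$, the cone
\[
C=\{x\in\R^{k+1}\mid0<\alpha^{-1}x_1-x_2<x_3<\dots<x_{k+1}<x_1\}
\]
has logarithmic volume $-I(\alpha^{-1},0,\dots,0)=\Li_k(\alpha)$. Hence
\[
\pi^2\log2\,\Li_k(\alpha)\in\cZ_{k+3}(\Q(\alpha)).
\]

\subsection{The case of $F=\Q(\sqrt5)$}

Let $\varepsilon=(3+\sqrt5)/2$, and let $\chi$ be the quadratic character of conductor $5$. For $\mfa=\mathcal O_F$, we have $\zeta_{F,+}(\mfa^{-1},s)=\zeta(s)L(s,\chi)$. With the decomposition chosen in \cite[Section 3.1]{bekki}, the set $\Phi$ has one element, and the corresponding cone and norm form are
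\[
C=\{x\in\Rpos^2\mid\varepsilon^{-1}x_1<x_2<\varepsilon x_1\},\qquad N(x)=(\varepsilon x_1-x_2)(x_2-\varepsilon^{-1}x_1).
\]
Here $\vol(C)=2\log\varepsilon$, and
\[
J(C,N)=\int_{1/\varepsilon}^{\varepsilon}\log\bigl((\varepsilon-t)(t-\varepsilon^{-1})\bigr)\frac{dt}t
=2(\log\varepsilon)^2-\frac{\pi^2}3+2\Li_2(\varepsilon^{-2}).
\]
The first identity in \eqref{eqn klf} is the class number formula $\sqrt5\,L(1,\chi)=\log\varepsilon$. The second becomes
\begin{multline*}
\sum_{t=1}^\infty\frac1t\Bigl(\sum_{t/\varepsilon<y<\varepsilon t}\frac1y-2\log\varepsilon\Bigr)\\
=\sqrt5\,\bigl(L'(1,\chi)-\gamma L(1,\chi)\bigr)+(\log\varepsilon)^2-\frac{\pi^2}6+\Li_2(\varepsilon^{-2}).
\end{multline*}
By Proposition \ref{prop euler} and Lemma \ref{lem laurent}, the number $\pi^2\log2\cdot\sqrt5\,(L'(1,\chi)-\gamma L(1,\chi))$ is therefore a rational linear combination of values $\zeta_{C'}(1,1,1,2)$ for $\Q(\sqrt5)$-rational cones $C'$.

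\end{document}
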